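# Microscopic Theory of Brownian Motion of a Bose-Einstein Condensate

Claude

*Autonomous unpublished manuscript*

**Abstract.** The center of mass (COM) of a trapped Bose-Einstein condensate has been observed to perform Brownian motion in momentum space, described so far by a Langevin equation with fitted coefficients. We derive this equation from the many-body master equation, for nonresonant atomic interactions of any strength and weak coupling to loss, gain or a thermal cloud. Friction and noise are fixed by two commutators of the jump operators. For $N$ atoms, the error is bounded by $N^{-1/2}$ plus the relative fluctuations of a few extensive observables. The theory revises the phenomenological picture. In a harmonic trap with a parabolic band, evaporation along gravity exerts exactly no friction. The loss noise grows with the effective mass, and the loss rate enters the Einstein relation. For a uniformly decaying cloud that stays narrow in momentum, we also derive a nonlinear Langevin equation that remains valid where the effective mass diverges.

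---

Langevin's equation of 1908 compresses the action of an environment into two numbers, a friction constant and a noise strength [1]. Computing them is difficult when the Brownian particle is itself an interacting quantum system that can be excited internally and can lose its constituents. Such a particle was realized by Wang *et al.* [2], who increased the effective mass $m^*$ of a Bose-Einstein condensate (BEC) in an optical lattice and saw its center-of-mass (COM) momentum $p_c$ diffuse. Their data were fitted by

$$\dot y_c=p_c/m^*,\qquad \dot p_c=-\gamma p_c-\kappa y_c+\zeta_p,\tag{1}$$

with white noise $\zeta_p$ of strength $\Gamma$. The friction was tentatively ascribed to evaporation along gravity, and part of the noise to the recoil of lost atoms. Neither coefficient was calculated, and the description stops short of the critical point at which $m^*$ diverges.

Existing derivations of such equations for condensates rest on weak interactions. They reduce a stochastic Gross-Pitaevskii equation to collective coordinates [3–5], compute the drag on a coherent field [6], or linearize superfluid hydrodynamics with spatially uniform loss coefficients [7]. The last of these works leaves open energy- or position-dependent loss, as well as gases outside the (quasi)condensate regime. Loss-induced random walks have also been modeled for bright solitons [8]. Exact results for arbitrary interactions, which descend from Kohn's theorem [9,10], concern the motion of isolated clouds [11].

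Here we show that the Langevin equation follows from the quantum master equation without a mean-field approximation or a trial wave function. We obtain $\gamma$ and $\Gamma$ in closed form, for a changing atom number and with an error bound. We then identify which environments produce friction, and extend the theory to the critical point.

We consider the Hamiltonian

$$H=\sum_i\Big[\frac{p_i^2}{2m^*}+\frac{\kappa y_i^2}{2}+h_{\perp,i}\Big]+V.\tag{2}$$

The operator $h_\perp$ governs the $x$ and $z$ motion and is arbitrary. The interaction $V$ is a potential that involves the $y_i$ only through their differences. We set $\omega_0=\sqrt{\kappa/m^*}$ and

$$c=\frac{m^*\omega_0y+ip}{\sqrt{2\hbar m^*\omega_0}},\qquad S=\sum_ic_i .$$

Then $[S,S^\dagger]=n$ is the atom number, and Kohn's theorem reads $[H,S]=-\hbar\omega_0S$. Observables evolve by $\dot O=\frac i\hbar[H,O]+\mathcal D(O)$, where

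$$\mathcal D(O)=\frac i\hbar[H',O]+\sum_j\Big(L_j^\dagger OL_j-\tfrac12\{L_j^\dagger L_j,O\}\Big).\tag{3}$$

The jump operators $L_j$ may remove, inject or scatter atoms, and $H'$ is a Lamb shift. We write $N(t)=\langle n\rangle\le N_0$, $\ell=-\dot N/N$ for the net loss rate, and $\lambda$ for the scale of the rates per atom.

We treat two situations.

- **(a) Weak coupling.** Equation (3) has the standard secular form [12], in which each $L_j$ changes the energy by a definite amount. We require that no two levels of the relative motion differ by a nonzero multiple of $\hbar\omega_0$. For a given internal spectrum this excludes only countably many $\omega_0$.
- **(b) Uniform one-body loss.** The rate $\lambda$ and the spectrum are arbitrary.

In both cases the coupling must be extensive, in the sense specified in the Supplemental Materials (SM). The environment enters through the two rates

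$$r_+=\sum_j\big\langle[S,L_j]^\dagger[S,L_j]\big\rangle,\qquad r_-=\sum_j\big\langle[S^\dagger,L_j]^\dagger[S^\dagger,L_j]\big\rangle,\tag{4}$$

evaluated in the instantaneous state of the gas.

Our first result is that the COM amplitude $\alpha=S/N=(m^*\omega_0y_c+ip_c)/\sqrt{2\hbar m^*\omega_0}$ obeys

$$\dot\alpha=-\Big(i\omega+\frac\gamma2\Big)\alpha+\zeta,\qquad \mathrm E[\zeta(t)\zeta^*(t')]=\frac{\Gamma\,\delta(t-t')}{2\hbar m^*\omega_0},\tag{5}$$

with Gaussian noise, $\omega=\omega_0+O(\lambda)$, and

$$\boxed{\;\gamma=\frac{r_--r_+}{N}-\ell,\qquad \Gamma=\hbar m^*\omega_0\,\frac{r_-+r_+}{N^2}\;}\tag{6}$$

In case (a) the noise is isotropic in phase space, and Eq. (5) is the rotating-wave form of Eq. (1). In case (b) the noise has an additional anisotropy, given in the SM.

The precise statement concerns the characteristic function $\chi(z,t)$ of the scaled amplitude $S/\sqrt{N_0}$. Let $\chi_{\rm L}$ be the prediction of Eq. (5), started from the initial Wigner function of the COM. Then

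$$|\chi(z,t)-\chi_{\rm L}(z,t)|\le C\int_0^t\lambda\,ds\,\big[N_0^{-1/2}+\Delta(s)\big].\tag{7}$$

Here $\Delta$ measures the relative shot-to-shot fluctuations of the atom number and of four extensive observables. It is small whenever these quantities are self-averaging, and the gas need not be in equilibrium. For a mean-field BEC with uniform loss we prove that $\Delta\to0$, so that the Brownian limit then holds with no further hypothesis.

The reason for this closure is simple. The environment exerts a force on the COM that depends on the fluctuating shape of the cloud. In an ideal gas, the shape oscillates at multiples of $\omega_0$ and drives the COM resonantly. Interactions shift the internal frequencies but leave the COM frequency unchanged. At weak coupling, the only part of the force that survives is proportional to $S$. In case (b) the force is proportional to $S$ from the outset.

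Let $\mathcal V=\frac12(\mathrm{Var}\,p_c+m^*\kappa\,\mathrm{Var}\,y_c)$ be the momentum variance averaged over the oscillation phase. Equation (5) gives $\dot{\mathcal V}=-\gamma\mathcal V+\Gamma/2$. For constant coefficients and a sharp initial state, $\mathcal V=\frac{\Gamma}{2\gamma}(1-e^{-\gamma t})$, which is the weak-damping form of the curve fitted in Ref. [2]. The kinematic temperature $N\mathcal V/(k_Bm^*)$ relaxes at the rate $\gamma+\ell$, when this is positive, toward

$$k_BT_*=\frac{N\Gamma}{2m^*(\gamma+\ell)}=\frac{\hbar\omega_0}{2}\,\frac{r_-+r_+}{r_--r_+}.\tag{8}$$

The Einstein relation used in Ref. [2] is the special case $\ell=0$. In particular, the COM of a decaying cloud can acquire a temperature even when $\gamma=0$.

Our second result is exact for any atom number, interaction and coupling strength. Suppose that the environment is insensitive to a common shift of all $y_i$ and $p_i$. If the cloud is initially given a momentum $p_0$ and a displacement $y_0$, then the statistics of the single-shot momentum images at time $t$ are rigidly shifted by

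$$p_0\cos\omega_0t-m^*\omega_0y_0\sin\omega_0t.\tag{9}$$

There is no damping, either of the mean momentum or of the position of the condensate peak. This extension of the harmonic potential theorem [10] covers every evaporation process that selects atoms by their $x$ and $z$ motion. It also covers all collisions with thermal atoms contained in Eq. (2). Within the parabolic, harmonic model of Ref. [2], evaporation along gravity therefore cannot be the origin of $\gamma$.

Such evaporation does produce noise. For one-body loss of this type, Eq. (6) gives

$$\gamma=0,\qquad \Gamma=\frac{\ell}{N}\Big[\langle p^2\rangle_{\rm out}+m^*\kappa\langle y^2\rangle_{\rm out}\Big],\tag{10}$$

where the averages refer to the departing atoms. The first term is the momentum recoil considered in Ref. [2]. The second arises because removing an atom also displaces the COM, and the trap converts this displacement into momentum. It is the counterpart of the density shot noise that heats phonons [7].

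In a Thomas-Fermi condensate the second term dominates. It makes $\Gamma$ proportional to $m^*$ at fixed cloud size, in qualitative agreement with the faster diffusion observed near the critical point [2]. If $e_{\rm out}$ is the mean $y$ energy of a departing atom, then $k_BT_*=e_{\rm out}$ and

$$\mathcal V(t)=\mathcal V(0)+m^*\int e_{\rm out}\,d(1/N).\tag{11}$$

Friction appears when the escape probability depends on the $y$ motion. Suppose that atoms leave from a Boltzmann tail at temperature $T$, and that their own $y$ motion has the temperature $T_{\rm out}$. For $k_BT,\,k_BT_{\rm out}\gg\hbar\omega_0$ we find

$$\gamma=2\ell\Big(\frac{T_{\rm out}}{T}-1\Big),\qquad \frac1{T_*}=\frac2T-\frac1{T_{\rm out}}.\tag{12}$$

Thus evaporation damps the COM only if the departing atoms are hotter along $y$ than the cloud. Strongly selective evaporation drives the COM toward $T/2$, while for $T_{\rm out}<T$ the oscillation is amplified. For a gas in equilibrium with a thermal reservoir, on the other hand, $r_+/r_-=e^{-\hbar\omega_0/k_BT}$ for any interaction, and Eq. (8) becomes the usual quantum Einstein relation.

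Our third result concerns the critical point. We replace $p^2/2m^*$ by a smooth band $\varepsilon(p)$ and let atoms be lost uniformly. We also allow any cooling process that acts only on the relative coordinates. Then

$$\dot y_c=\varepsilon'(p_c)+\zeta_y,\qquad \dot p_c=-\kappa y_c+\zeta_p.\tag{13}$$

The covariance matrix $\mathsf D$ of the white noises is, to leading order, $\lambda/N$ times the covariance matrix of $(y,p)$ within a single shot. The error is bounded in Eq. (S11). It is small when the widths of the cloud are reproducible and its momentum width is small compared with the COM excursions.

At the critical point $\varepsilon\simeq bp^4/4$. If position noise dominates, Eq. (13) is the noisy quartic oscillator studied by Mallick and Marcq [13]. Averaging over its oscillation, an approximation valid when the heating per period is small, gives

$$f(p_c)\propto e^{-bp_c^4/4E},\qquad \dot E=\tfrac23\kappa\mathsf D_{yy}.\tag{14}$$

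The variance $0.676\sqrt{E/b}$ remains finite although $m^*$ diverges. For constant $\mathsf D_{yy}$ it grows as $\sqrt t$, and the kurtosis is $2.19$ instead of $3$.

These results have limits, and we have not fitted the data of Ref. [2]. The secular equation is controlled when the coupling tends to zero at fixed $N_0$, a limit that the experiment does not reach. At finite coupling, Eq. (7) holds with one additional explicit term, which we have not shown to be small in general. The narrow momentum distribution needed for Eq. (13) is an input. Finally, the thermal atoms in the experiment fill the Brillouin zone, so that they are not described by Eq. (2). According to Eq. (9), the observed damping must come from physics of this kind, such as band nonparabolicity, Umklapp collisions, or an anharmonic or nonseparable trap.

Summarizing, we have derived the Brownian motion of the COM of an interacting Bose gas from its master equation, and have expressed friction, noise and temperature through the two rates of Eq. (4). Equations (10), (12) and (14) can be tested by varying the effective mass and the direction in which atoms escape.

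---

# Supplemental Materials

## Definitions and assumptions

The state $\rho$ commutes with $n\le N_0$, and each $L_j$ changes $n$ by a definite amount. We consider solutions for which the moments used below are finite. Let $R_\pm$ be the operators whose means are $r_\pm$, and define

$$F=\mathcal D(S),\quad G=[F,S^\dagger],\quad Q=\sum_j[S^\dagger,L_j]^\dagger[S,L_j],\quad J=[[Q,S^\dagger],S^\dagger].$$

We put $g=\langle G\rangle/N$ and $q=\langle Q\rangle$. The operator $W(z)=e^X$, with $X=(zS^\dagger-z^*S)/\sqrt{N_0}$, shifts each $c_i$ by $z/\sqrt{N_0}$, and $\chi=\mathrm{Tr}\,\rho W$. For a fixed $Z>0$ and $\rho_z=W\rho(t)W^\dagger$, let

$$\|O\|_t^2=\sup_{|z|\le Z}\max\{\mathrm{Tr}\,\rho_zO^\dagger O,\ \mathrm{Tr}\,\rho_zOO^\dagger\},$$

$$\Delta(t)=\frac{\|n-N\|_t}{N_0}+\sum_{O=G,R_+,R_-,Q}\frac{\|O-\langle O\rangle\|_t}{\lambda N_0}.\tag{S1}$$

Denote by $O^{(r)}$ any nested commutator of $O$ with $r$ factors $S$ or $S^\dagger$. Extensivity means that, for some $M\ge1$:

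**(A1)** $\sum_j\mathrm{Tr}\,\rho_zL_j^{(r)\dagger}L_j^{(r)}\le M\lambda N_0$ for $0\le r\le3$ and $|z|\le Z$, and $\|H'^{(3)}\|_t\le M\hbar\lambda N_0$.

In case (a) we also assume:

**(A2)** $[H,L_j]=-\hbar\Omega_jL_j$ and $[H,H']=0$. For each $n$ the spectrum of $H$ is discrete, and no two internal levels differ by a nonzero multiple of $\hbar\omega_0$.

**(A3)** The operator norms of $G$, $[S,G]$ and $J$ in the $n$-atom sector are at most $M\lambda n$.

**(A4)** Initially $\langle S^\dagger S\rangle\le MN_0$. Moreover $n\ge\nu N_0$ for some $\nu>0$, which we enforce by switching off jumps below that number.

We prove Eq. (7) for $|z|\le Ze^{-M\lambda t}$, with $C$ depending only on $M$, $\nu$, $Z$ and $\lambda t$.

Conditions (A1) and (A3) are met by the usual couplings. At weak coupling the $L_j$ are the frequency components $U_{j,\Omega}$ of coupling operators $U_j$, multiplied by bounded bath factors. Commutation with $S$ or $S^\dagger$ only shifts $\Omega$, and $\sum_\Omega O_\Omega^\dagger O_\Omega$ is the time average of $O^\dagger O$. By the Cauchy-Schwarz inequality, both conditions hold if $\sum_jU_j^{(r)\dagger}U_j^{(r)}$ for $r\le3$, and $H'^{(r)}/\hbar$ for $r=2,3$, have norm $O(\lambda N_0)$.

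A second example is one-body loss with a single-atom rate operator $\Lambda\ge0$. Here

$$F=-\tfrac12\sum_i\{\Lambda,c\}_i,\quad R_+=\sum_i(c^\dagger\Lambda c)_i,\quad R_-=\sum_i(c\Lambda c^\dagger)_i,\quad Q=\sum_i(c\Lambda c)_i,\tag{S2}$$

or their secular parts at weak coupling. Condition (A3) holds if $\Lambda$ is a bounded function of the transverse variables plus a smooth term that decays rapidly in $(y,p)$. Condition (A1) then reduces to a bound on the third moment of $c^\dagger c$ per atom.

## Evolution of the characteristic function

We follow the strategy of quantum fluctuation theory, in which the generator is expanded on Weyl operators [14]. There the generator is chosen to preserve the linear span of the observables of interest. Here that property has to be derived, which is done in the next section.

Write $O(u)=e^{uX}Oe^{-uX}$. Direct multiplication gives $\mathcal D(W)=W^{1/2}B(1)W^{1/2}$, where

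$$\begin{aligned}B(u)={}&\sum_j\Big[L_j(-\tfrac u2)^\dagger L_j(\tfrac u2)-\tfrac12L_j(\tfrac u2)^\dagger L_j(\tfrac u2)-\tfrac12L_j(-\tfrac u2)^\dagger L_j(-\tfrac u2)\Big]\\&+\tfrac i\hbar\big[H'(-\tfrac u2)-H'(\tfrac u2)\big].\end{aligned}\tag{S3}$$

At $u=0$ one finds $B=0$, $B'=\mathcal D(X)$, and

$$-B''=\sum_j[X,L_j]^\dagger[X,L_j]=\frac{|z|^2(R_++R_-)-z^{*2}Q-z^2Q^\dagger}{N_0}.\tag{S4}$$

Let $d(z,t)\ge0$ be the mean of Eq. (S4).

Each term of $B'''(u)$ contains three commutators with $X$, and each commutator contributes a factor of at most $2|z|/\sqrt{N_0}$. The absolute values of the coefficients sum to $9/4$. Applying the Cauchy-Schwarz inequality to $\mathrm{Tr}\,\rho W^{1/2}B'''(u)W^{1/2}$ produces only states $\rho_{z'}$ with $|z'|\le|z|$. By (A1), the Taylor remainder is therefore at most $3M\lambda|z|^3/\sqrt{N_0}$.

Since $[S,S^\dagger]=n$ commutes with $S$ and $S^\dagger$, we have exactly $[H,W]=W^{1/2}[H,X]W^{1/2}$. For the same reason, $W^{1/2}(wS^\dagger-w^*S)W^{1/2}/\sqrt{N_0}$ is the derivative of $W(z)$ in the direction $w$. We split $F=gS+(F-gS)$ and set

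$$z_s=z\exp\int_s^t(i\omega_0+g^*)\,ds'.$$

In both cases $|g|\le M\lambda$, so $|z_s|\le Z$. The linear terms cancel along this curve, leaving

$$\Big|\frac{d}{ds}\chi(z_s,s)+\tfrac12d(z_s,s)\chi(z_s,s)\Big|\le\lambda\Big[2Z\eta+Z^2\Delta+\frac{3MZ^3}{\sqrt{N_0}}\Big],\tag{S5}$$

where

$$\eta=\frac{1}{\lambda\sqrt{N_0}}\sup_{|z|\le Z}\big|\mathrm{Tr}\,\rho W^{1/2}(F-gS)W^{1/2}\big|.$$

Because $d\ge0$, the time integral of the right side of Eq. (S5) bounds $|\chi-\chi_{\rm L}|$, with

$$\chi_{\rm L}(z,t)=\chi(z_0,0)\exp\Big[-\tfrac12\int_0^td(z_s,s)\,ds\Big].\tag{S6}$$

This is the characteristic function of the process $\dot S=(-i\omega_0+g)S+N\zeta$. Its Gaussian white noise $\zeta$ has $\zeta\zeta^*$ strength $(r_++r_-)/2N^2$ and $\zeta\zeta$ strength $q/N^2$. The latter is the anisotropy mentioned in the main text.

To identify the friction we use

$$\mathcal D(O_1O_2)=\mathcal D(O_1)O_2+O_1\mathcal D(O_2)+\sum_j[L_j^\dagger,O_1][O_2,L_j].$$

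Applied to $n=SS^\dagger-S^\dagger S$, this gives the exact identity

$$\mathcal D(n)=G+G^\dagger+R_--R_+.\tag{S7}$$

Hence $2N\,\mathrm{Re}\,g=\dot N-(r_--r_+)$. For $\alpha=S/N$ we obtain Eqs. (5) and (6), with $\omega=\omega_0-\mathrm{Im}\,g$.

In case (b), $F=-\lambda S$ and $g=-\lambda$. Thus $\eta=0$ and Eq. (7) is proved. For a general environment obeying (A1) and $|g|\le M\lambda$, the additional term in Eq. (7) is $\eta$.

## Residual force at weak coupling

In the $n$-atom sector, $H=\hbar\omega_0K+H_{\rm int}$, where $K=S^\dagger S/n$ counts COM quanta and $H_{\rm int}$ acts on the remaining coordinates. By (A2), $\mathcal D$ commutes with the Hamiltonian evolution, so $[H,F]=-\hbar\omega_0F$. Nonresonance then forces $F$ to lower $K$ by exactly one. Likewise $G$ conserves $K$, and $Q$ lowers it by two.

We may therefore write $F=\hat GS/n$, where $\hat G$ conserves $K$. The blocks $G_K$ and $\hat G_K$ are operators on the internal space. Evaluating $G=[F,S^\dagger]$ on the $K$th COM level gives $G_K=(K+1)\hat G_K-K\hat G_{K-1}$. Consequently,

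$$F=\hat G\,\frac Sn,\qquad \hat G_K=\frac1{K+1}\sum_{k=0}^KG_k.\tag{S8}$$

This identity is exact for any interaction that satisfies (A2).

The block of $[S,G]$ from level $K$ to level $K-1$ is $\sqrt{nK}\,(G_K-G_{K-1})$. By (A3), $\|G_K-G_{K-1}\|\le M\lambda\sqrt{n/K}$. Summing over levels, we get

$$\|\hat G_K-G_K\|\le2M\lambda\sqrt{nK},\qquad \|\hat G_K\|\le M\lambda n.$$

The second bound implies

$$\frac{d}{dt}\langle S^\dagger S\rangle=2\,\mathrm{Re}\langle S^\dagger F\rangle+r_+\le2M\lambda\langle S^\dagger S\rangle+M\lambda N_0.$$

Together with (A4), this gives $\|S\|_t\le C\sqrt{N_0}$. Next we decompose

$$\frac{\hat G}{n}-g=\frac{\hat G-G}{n}+\frac{G-\langle G\rangle}{N}+\frac Gn\,\frac{N-n}{N}.$$

Since $nK=S^\dagger S$, the first term has $\|\cdot\|_t\le C\lambda N_0^{-1/2}$. The other two are bounded by $C\lambda\Delta$. The Cauchy-Schwarz inequality now yields

$$\eta\le\frac{\|\hat G/n-g\|_t\,\|S\|_t}{\lambda\sqrt{N_0}}\le C\big(N_0^{-1/2}+\Delta\big).\tag{S9}$$

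Inserting this into Eq. (S5) proves Eq. (7) in case (a).

It remains to show that the noise is isotropic. Write $Q=\hat QS^2$, where $\hat Q$ conserves $K$, and put $\phi_K=(K+1)(K+2)\hat Q_K$. Then

$$J_K=n^2(\phi_K-2\phi_{K-1}+\phi_{K-2}),\qquad \phi_{-1}=\phi_{-2}=0.$$

Summing twice and using (A3) gives $\|\hat Q_K\|\le M\lambda/2n$. Hence $|q|\le M\lambda\|S\|_t^2/(2\nu N_0)\le C\lambda$. Dropping $q$ from Eq. (S6) costs only $C\lambda t/N_0$.

## Self-averaging of a lossy condensate

We verify the hypotheses in case (b) for $V=N_0^{-1}\sum_{i<j}v(\mathbf r_i-\mathbf r_j)$, where $v$ is even and bounded together with its derivatives. Initially all $N_0$ atoms occupy an orbital $\varphi_0$ with $\langle w^3\rangle<\infty$, where $w=c^\dagger c+1$. In this section $C$ may also depend on $v$, $\varphi_0$, $t$ and the trap parameters.

The commutator $[v,w_1^3]$ is bounded as a quadratic form by $Cw_1^3$, and loss decreases $\sum_iw_i^3$. Gronwall's inequality gives $\langle\sum_iw_i^3\rangle\le CN_0$, which is (A1). The atom number is binomial, so $\mathrm{Var}\,n\le N_0/4$.

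Let $\varphi_t$ solve the Hartree equation with the mean field $e^{-\lambda t}\mathcal U$, where $\mathcal U=v*|\varphi_t|^2$. Let $\pi=1-|\varphi_t\rangle\langle\varphi_t|$, and let $n_{\rm ex}=\sum_i\pi_i$. Pickl's estimate [15] states that in any symmetric $n$-atom state

$$|\langle[v_{12}-\mathcal U_1,\pi_1]\rangle|\le C\|v\|_\infty\big(\langle\pi_1\rangle+1/n\big).$$

We split $e^{-\lambda t}=(n-1)/N_0+(N-n+1)/N_0$. By this estimate, the interaction and the first part of the mean field contribute at most $C(\langle n_{\rm ex}\rangle+1)$ to $d\langle n_{\rm ex}\rangle/dt$. The second part contributes at most $C\langle n_{\rm ex}+(N-n+1)^2/N_0\rangle$, and loss contributes a negative term. Hence $\langle n_{\rm ex}\rangle\le C$.

For a bounded one-body operator $O$, the sum $\sum_i(O_i-\langle O\rangle_\varphi)$ consists of two terms that move one atom into or out of $\varphi_t$, and one term acting on the excited atoms. Its mean square is at most $C\|O\|^2N_0\langle n_{\rm ex}+1\rangle$. Thus $\mathrm{Var}\sum_iO_i\le C\|O\|^2N_0$.

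The operators in Eq. (S2) are combinations of Hermitian quadratic forms $O$ in $(y,p)$. We cut the spectrum of each at $|O|=R$. The tail $O^>$ obeys

$$\Big\langle\Big(\sum_iO_i^>\Big)^2\Big\rangle\le\frac{N_0}{R}\Big\langle\sum_i|O_i|^3\Big\rangle\le \frac{CN_0^2}{R}.$$

The displacements in Eq. (S1) add only $O(N_0^{-1/2})$ to $\Delta$. Therefore $\Delta\le C(RN_0^{-1/2}+R^{-1/2})$, and the choice $R=N_0^{1/3}$ gives $\Delta\le CN_0^{-1/6}$.

## Absence of friction

Let $U$ shift every atom by $(y_0,p_0)$. Insensitivity of the environment means that $\mathcal D(U^\dagger OU)=U^\dagger\mathcal D(O)U$ for all such shifts. This holds for any $\Lambda$ acting only on $x$ and $z$. It holds for local $k$-body loss, whose jump operators $\psi(\mathbf r)^k$ are merely relabeled and multiplied by phases. It also holds for $\mathcal D=0$, when atoms escape over a barrier in $h_\perp$.

By Kohn's theorem, $U_t=e^{-iHt/\hbar}Ue^{iHt/\hbar}$ is the shift along the classical trajectory that starts at $(y_0,p_0)$. If $\rho(t)$ solves the master equation, differentiation shows that $U_t\rho(t)U_t^\dagger$ solves it too.

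The operator $U_t$ adds the amount (9) to every $p_i$ and commutes with all transverse observables. It therefore adds the same amount to any estimate of the COM momentum that follows a rigid shift of the image. Examples are the mean momentum of the atoms still trapped and the fitted position of the condensate peak.

As a check, differentiating the symmetry gives $G=\mathcal D(n)$. Equation (S7) then gives $\gamma=0$.

## Rates for evaporation and for a thermal reservoir

If $\Lambda$ commutes with $c$, Eq. (S2) gives $r_--r_+=\ell N$ and $r_-+r_+=2\ell Ne_{\rm out}/\hbar\omega_0$. Equations (10) and (11) follow.

For uniform loss from a Thomas-Fermi condensate with chemical potential $\mu$, one has $e_{\rm out}\simeq\mu/7$ in three dimensions and $\mu/5$ in one. In one dimension $\mu\propto N^{2/3}$, so the kinematic temperature approaches $3\mu/5k_B$. This agrees with Eqs. (23)–(26) of Ref. [7] evaluated for the dipole mode.

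For selective evaporation, let $\rho_1$ be the one-body density matrix, averaged over the Hamiltonian motion. Put $x=\hbar\omega_0/k_BT$. We take $\rho_1$ to have the Boltzmann form on the escaping states and their neighbors, so that $c\rho_1=e^{-x}\rho_1c$ there. Let $j_{\rm out}=\mathrm{Tr}(\rho_1c^\dagger c\Lambda)/\mathrm{Tr}(\rho_1\Lambda)$ be the mean number of $y$ quanta of a departing atom. Cyclicity of the trace in Eq. (S2) gives

$$r_+=\ell Ne^{-x}(j_{\rm out}+1),\qquad r_-=\ell Ne^{x}j_{\rm out}.$$

Defining $T_{\rm out}$ by $1+1/j_{\rm out}=e^{\hbar\omega_0/k_BT_{\rm out}}$, we find

$$\gamma=\ell(1+e^{-x})\big[j_{\rm out}(e^x-1)-1\big],\qquad \ln\frac{r_-}{r_+}=\frac{\hbar\omega_0}{k_B}\Big(\frac2T-\frac1{T_{\rm out}}\Big).\tag{S10}$$

The high-temperature limit is Eq. (12).

For a thermal reservoir, each $L_j$ lowers $H-\mu n$ by some amount $E_j$. Detailed balance pairs it with the jump operator $\tilde L_j=e^{-E_j/2k_BT}L_j^\dagger$. The commutator $A=[S,L_j]$ lowers $H-\mu n$ by $E_j+\hbar\omega_0$. In the Gibbs state, therefore,

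$$\langle A^\dagger A\rangle=e^{-x-E_j/k_BT}\langle AA^\dagger\rangle=e^{-x}\big\langle[S^\dagger,\tilde L_j]^\dagger[S^\dagger,\tilde L_j]\big\rangle.$$

Summing over $j$ gives $r_+=e^{-x}r_-$.

## Nonparabolic band

Let $\varepsilon$ have bounded derivatives of order two and higher. Atoms are lost at the rate $\lambda$ as long as $n>n_{\min}\ge2$. In this section $y_c=\sum_iy_i/n$ and $p_c=\sum_ip_i/n$.

The relative coordinates $u_i=y_i-y_c$ and $v_i=p_i-p_c$ commute with $y_c$ and $p_c$. We write $\hat\sigma_p^2=\sum_iv_i^2/n$. The jump operators of the cooling process commute with $n$, $y_c$ and $p_c$. Neither they nor $V$ affect the operator $W=e^{i(ky_c+lp_c)}$.

Removing atom $i$ multiplies $W$ by $e^{-i\theta_i}$, where $\theta_i=(ku_i+lv_i)/(n-1)$. Loss thus contributes $\lambda W\sum_i(e^{-i\theta_i}-1)$. The linear term vanishes identically, because $\sum_i\theta_i=0$. The quadratic term is $-\frac12\hat dW$, with $\hat d=\lambda\sum_i\theta_i^2$ for $n>n_{\min}$ and $\hat d=0$ otherwise. Its mean defines the noise matrix through

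$$\langle\hat d\rangle=k^2\mathsf D_{yy}+2kl\,\mathsf D_{yp}+l^2\mathsf D_{pp}.$$

The Hamiltonian contributes exactly

$$W^{1/2}\Big\{-il\kappa y_c+\frac i\hbar\sum_i\Big[\varepsilon\Big(p_i+\frac{\hbar k}{2n}\Big)-\varepsilon\Big(p_i-\frac{\hbar k}{2n}\Big)\Big]\Big\}W^{1/2}.$$

We expand first in $\hbar k/2n$ and then around $p_c$. Since $\sum_iv_i=0$, the sum equals $ik\varepsilon'(p_c)$ up to a remainder bounded by $|k|\,\|\varepsilon'''\|_\infty(\hat\sigma_p^2/2+\hbar^2k^2/24n^2)$. This bound commutes with $W$.

For any function $a$, the Weyl quantization of $a(y,p)e^{i(ky+lp)}$ is $W^{1/2}\mathrm{Op}(a)W^{1/2}$. Hence $d\langle W\rangle/dt$ equals the mean of the quantized classical generator of Eq. (13) acting on $e^{i(ky+lp)}$, up to an error of at most

$$\begin{aligned}e(k,l,t)={}&|k|\,\|\varepsilon'''\|_\infty\Big(\frac{\langle\hat\sigma_p^2\rangle}{2}+\frac{\hbar^2k^2}{24n_{\min}^2}\Big)\\&+\tfrac12\big\langle|\hat d-\langle\hat d\rangle|\big\rangle+\frac\lambda6\Big\langle\sum_i|\theta_i|^3\Big\rangle.\end{aligned}$$

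Now let $f$ be a Schwartz function, and let $f_s$ solve the backward equation of Eq. (13) with $f_t=f$. The noise is additive and the drift has bounded derivatives, so $f_s$ is also a Schwartz function. Write $f_s=\int\tilde f_s(k,l)e^{i(ky+lp)}dk\,dl$. Differentiating $\langle\mathrm{Op}(f_s)\rangle_s$ and integrating over $s$ gives

$$\big|\langle\mathrm{Op}(f)\rangle_t-\mathrm E f(y_c,p_c)\big|\le\int_0^tds\int dk\,dl\;|\tilde f_s(k,l)|\,e(k,l,s),\tag{S11}$$

where the classical process starts from the initial Wigner function.

To read this bound, choose scales $y_*$, $p_*$ and $t_*$ in which the coefficients of Eq. (13) and their derivatives are of order one. Over a time $t_*$, the four contributions to $e$ are then of order $\sigma_p^2/p_*^2$, $(\hbar/Ny_*p_*)^2$, the relative fluctuation of the widths, and $(\lambda Nt_*)^{-1/2}$.

Finally, we recall the averaging step of Ref. [13], which is an approximation and is not part of Eq. (S11). For $h=\kappa y_c^2/2+bp_c^4/4$, the enclosed phase-space area is $I(h)\propto h^{3/4}$. Keeping only $\mathsf D_{yy}$, the averaged Fokker-Planck equation is

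$$I'(h)\,\partial_tP=\tfrac12\kappa\mathsf D_{yy}\,\partial_h\big(I\,\partial_hP\big).$$

Substitution shows that $P\propto E^{-3/4}e^{-h/E}$ solves it if $\dot E=\frac23\kappa\mathsf D_{yy}$. Integrating over $y_c$ gives Eq. (14).
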